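# The shortest bad edge: a short proof of the critical edge theorem for Rips complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goričan and Virk proved that, in the open Rips filtration of a compact metric space, components merge and one-dimensional classes appear only at scales in the closure of the set of local minimum values of the distance function. We prove their theorem, including its description of the critical edges, from one observation: among the edges that cannot be deformed into a given subcomplex containing all short edges, there is a shortest one, and it is a local minimum of the distance. The same observation gives a stronger result. Every birth time is itself a local minimum value, and every class born at a positive scale has critical edges, with no finiteness or isolation hypothesis.

## 1. Introduction

Throughout, $(X,d)$ is a nonempty compact metric space. The open Rips complex $R_r$ has as simplices the finite subsets of $X$ of diameter less than $r$. Homology has coefficients in a fixed nonzero abelian group $G$, and fundamental groups are based at any fixed point of $X$.

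An *edge* $xy$ is a pair $(x,y)\in X\times X$, and its *length* is $d(x,y)$. We regard $xx$ as a constant path. Paths are finite edge paths, and homotopies of paths fix the endpoints.

An edge $xy$ is *locally minimal* if $d\colon X\times X\to\mathbb R$ has a local minimum, not necessarily strict, at $(x,y)$. Let $M_c$ be the set of locally minimal edges of length $c$, and put
$$L=\{c\ge 0: M_c\neq\emptyset\}.$$
Note that $0\in L$.

Let $F$ be $H_0$, $H_1$ or $\pi_1$. A scale $c\geq 0$ is *critical* for $F$ if every neighbourhood of $c$ contains scales $s\le t$ for which $F(R_s)\to F(R_t)$ is not bijective. Replacing "bijective" by "surjective" or "injective" defines *emergent-critical* and *terminally-critical* scales, respectively.

### The known theorem

The main results of Goričan and Virk [1] are the following.

**Theorem 1** ([1, Theorem 4.4, Propositions 4.7 and 4.8, Theorem 3.4]).

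* **(A)** *The emergent-critical values of $H_1$ and of $\pi_1$ lie in $\overline L$.*
* **(B)** *Let $c>0$ and let $I$ be an open interval with $I\cap L=\{c\}$. For $s<t$ in $I$ with $t>c$, the inclusion $R_s\cup M_c\hookrightarrow R_t$ is surjective on $H_1$ and on $\pi_1$.*
* **(C)** *The critical values of $H_0$ lie in $L$ and can accumulate only at $0$. Suppose $a>0$ is such a value, $r>a$, and there is no such value in $(a,r)$. Then two points are joined in $R_r$ if and only if they are joined by a path whose edges have length at most $a$.*

The conditions $t>c$ and $a>0$ are implicit in [1]. If there are only finitely many locally minimal edges of positive length, then (B) applies to every positive $c\in L$.

The proof of (A) and (B) in [1] rests on a Descending Lemma. One defines descents of an edge along two chains of small steps and studies the set of lengths reachable by descent. A subsequence argument shows that this set contains its left endpoint, and a prolongation argument locates that endpoint. The two chains are then filled in with a ladder of triangles. The lemma has two cases, depending on whether there is a largest positive local minimum value below the given scale. Part (C) has a separate inductive proof.

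This is the only earlier proof of Theorem 1 that I know. More recently, Mémoli and Wang [3] used nonsmooth deformation theory and simplicial spaces to show that $R_s\hookrightarrow R_t$ is a homotopy equivalence when $[s,t)$ contains no diameter of a weak-slope stationary configuration. Both the conclusion and the hypothesis are stronger than those considered here. For example, on their snowflaked interval every value in $[0,1]$ is stationary, whereas $L=\{0\}$. They also obtain surjectivity on $\pi_1$ when $\{d<s\}$ meets every path component of $\{d<t\}\subseteq X\times X$. That criterion relies on continuous paths in $X$, which Theorem 1 does not require.

### What is new

We replace the descent construction by a minimal counterexample argument, Lemma 4 below. It has no cases, uses a single simplex, and serves for $H_0$, $H_1$ and $\pi_1$ at once. Besides Theorem 1, it proves the following two statements.

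**Theorem 2.** *Let $0<s\le t$, and let $K$ be obtained from $R_s$ by adding the locally minimal edges with length in $[s,t)$. Then $K\hookrightarrow R_t$ is bijective on components and surjective on $H_1$ and $\pi_1$.*

For a class $\alpha$ in $H_1(R_t)$ or $\pi_1(R_t)$, with $t>0$, define its *birth time* by
$$b(\alpha)=\inf\{r\in(0,t] : \alpha\text{ has a representative in }R_r\}.$$

**Theorem 3.** *If $b=b(\alpha)>0$, then $\alpha$ has a representative in $R_b\cup M_b$ but none in $R_b$. In particular, every birth time belongs to $L$.*

Theorem 2 contains (A) and (B) and needs no isolation hypothesis. Theorem 3 places birth times in $L$ itself, whereas (A) places them only in $\overline L$. Neither statement appears in [1].

Some ingredients are borrowed. The homotopy in Lemma 4 is one rung of the ladder in [1], and minimizing $d$ over an open set is how [1] treats degree zero. Edges that cannot be deformed into paths of shorter edges were studied earlier by Conant et al. [2], in connection with refinement critical values. No result from these papers is used below.

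## 2. The shortest bad edge

Let $0<s\le t$, and let $K$ be a complex with $R_s\subseteq K\subseteq R_t$. Call an edge of $R_t$ *good* if it is homotopic in $R_t$ to a path in $K$, and *bad* otherwise.

**Lemma 4.** *If there is a bad edge, then there is a shortest bad edge, and it is locally minimal.*

*Proof.* Let $xy$ be an edge of $R_t$, and suppose that
$$d(x,x'),\ d(y,y')<\min\{s,\ \tfrac12(t-d(x,y))\}.$$
Then $xx'$ and $yy'$ lie in $K$, and $\{x,x',y,y'\}$ is a simplex of $R_t$. Inside this simplex,
$$xy\simeq xx'\cdot x'y'\cdot y'y \qquad\text{and}\qquad x'y'\simeq x'x\cdot xy\cdot yy'.$$
So $xy$ is good if and only if $x'y'$ is good. Hence the good edges and the bad edges both form open subsets of $X\times X$.

Suppose some bad edge has length $r$, so that $r<t$. The bad edges of length at most $r$ form the nonempty compact set $\{d\le r\}\setminus\{\text{good edges}\}$. Hence there is a shortest bad edge. It minimizes $d$ on the open set of all bad edges, so it is locally minimal. ∎

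We will use the following immediate consequence of the definition.

**Substitution.** *Points joined by a path of good edges are joined in $K$. A class in $\pi_1(R_t)$ or $H_1(R_t)$ with a representative made of good edges has a representative in $K$.*

Indeed, replace each edge $e$ by a homotopic path $p_e$ in $K$. This settles the claims about paths and loops. For homology, $e-p_e$ is an integral boundary in $R_t$. So a cycle $\sum g_e e$, with $g_e\in G$, is homologous to the cycle $\sum g_e p_e$ in $K$.

**Proof of Theorem 2.** Every locally minimal edge of $R_t$ lies in $K$ and is therefore good. By Lemma 4 there are no bad edges. Now substitute. ∎

**Proof of Theorem 1(A) and (B).** If $c\notin\overline L$, choose an open interval around $c$ that misses $L$. For $s\le t$ in this interval, Theorem 2 applies with $K=R_s$. This proves (A). Under the hypotheses of (B), Theorem 2 applies with $K=R_s\cup M_c$. In both cases $s>0$, because $0\in L$. ∎

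## 3. Birth times and degree zero

A second choice of $K$ gives the remaining statements.

**Corollary 5.** *Let $0<c<t$. There is $u\in(c,t]$ such that every edge of $R_u$ is homotopic in $R_t$ to a path in $R_c\cup M_c$.*

*Proof.* Apply Lemma 4 with $s=c$ and $K=R_c\cup M_c$. Let $u$ be the length of a shortest bad edge, or let $u=t$ if there is none. Then all edges of $R_u$ are good. Since $K$ contains every locally minimal edge of length at most $c$, we have $u>c$. ∎

**Proof of Theorem 3.** A representative of $\alpha$ in $R_b$ would have finitely many edges, all shorter than $b$. It would then lie in $R_r$ for some $0<r<b$, contrary to the definition of $b$. So there is none, and in particular $b<t$.

Take $u$ from Corollary 5 with $c=b$. Since $u>b$, the class $\alpha$ has a representative in $R_u$. Substitution gives one in $R_b\cup M_b$. Hence $M_b\ne\emptyset$, that is, $b\in L$. The birth time $0$ also belongs to $L$. ∎

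**Proof of Theorem 1(C).** For $r>0$, let $n(r)$ be the number of components of $R_r$. Their vertex sets partition $X$ into open sets, so $n(r)$ is finite by compactness. These partitions coarsen as $r$ grows. Thus $n$ is nonincreasing, and for $0<s\le t$ the map $H_0(R_s)\to H_0(R_t)$ is surjective, and is injective exactly when $n(s)=n(t)$. So the positive critical values are the jumps of $n$, and all are terminally-critical. They can accumulate only at $0$.

The function $n$ is left-continuous. Indeed, for $c>0$ it is constant on some interval $[s,c)$, and every path in $R_c$ lies in $R_{r}$ for some $r\in[s,c)$.

Now let $a>0$ be critical, and take any $r>a$ with no critical value in $(a,r)$. By left-continuity, $n$ is constant on $(a,r]$ and $n(a)>n(r)$. Points joined in $R_r$ are therefore joined in $R_u$ for every $u\in(a,r]$. By Corollary 5, with $c=a$ and $t=r$, they are joined in $R_a\cup M_a$, whose edges have length at most $a$. Conversely, a path with edges of length at most $a$ lies in $R_r$.

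Finally, $n(a)>n(r)$ forces $M_a\neq\emptyset$, so $a\in L$. Since also $0\in L$, every critical value of $H_0$ lies in $L$. ∎

## 4. Remarks

**Barcodes.** Take coefficients in a field. The left endpoint of an interval summand of $r\mapsto H_1(R_r)$ is the birth time of any nonzero element of that summand. By Theorem 3, every bar in degree one starts at a point of $L$.

**The difference between $L$ and $\overline L$.** The set $L$ is always countable, since each of its elements is the minimum of $d$ on some member of a countable base of $X\times X$. Its closure can contain an interval.

To see this, let $f\colon[0,1]\to[1,2]$ be continuous and nowhere monotone, so that its local minimum points are dense. Let $X\subset\mathbb R^2$ be the union of the graph of $f$ and $[0,1]\times\{0\}$. At each local minimum point $x$ of $f$, the edge from $(x,0)$ to $(x,f(x))$ is locally minimal. Hence $\overline L$ contains the interval $f([0,1])$. In this interval (A) excludes no birth time, while Theorem 3 excludes all but countably many values.

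The closure in (A) itself cannot be dropped, because the set of emergent-critical values is closed by definition; see [1, Example 6.3].

**Selective Rips complexes.** Let $\rho$ be nondecreasing, with $0<\rho(r)\le r$ for $r>0$. Keep only those simplices of $R_r$ that are covered by two sets of diameter less than $\rho(r)$. The result is a filtration by Virk's selective Rips complexes [4]. These complexes have the same edges as the Rips complexes. They also contain the simplex $\{x,x',y,y'\}$ of Lemma 4, provided we additionally require $d(x,x'),d(y,y')<\rho(t)$. Our proofs use nothing else about the complexes, so Theorems 1–3 hold for this filtration too. This recovers [1, Theorem 5.2].
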